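\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bS}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}

\begin{document}

\title[Derivation of the equations of stellar evolution]
{Derivation of the equations of stellar evolution from the free boundary Navier--Stokes--Fourier--Poisson system}
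\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the quasi-static equations of stellar structure and evolution for chemically homogeneous radiative stars under a positive outer pressure. They are obtained from the three dimensional free boundary Navier--Stokes--Fourier--Poisson system, as the ratio $\e$ of the dynamical time to the thermal time tends to zero. For well prepared data, which need not be symmetric, a strong solution exists and follows the quasi-static star with error $O(\e^2)$, as long as that star remains smooth, has temperature decreasing outwards, satisfies Schwarzschild's criterion and is radially stable. The equation of state and the opacity are general, and the star may change by an arbitrarily large amount. The proof rests on an energy in which the entropy perturbation is smoothed at the length scale $\sqrt\e$.
\end{abstract}
\subjclass[2020]{35Q85; 35B25; 35R35; 76N06}
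\keywords{Stellar evolution; Kelvin--Helmholtz contraction; Singular limit; Free boundary; Slow-fast systems}

\maketitle

\section{Introduction}

Let $\Omega_t\subset\R^3$ be the region occupied by a self-gravitating gas with density $\rho$, velocity $u$ and temperature $\theta$. We are given the pressure $p(\rho,\theta)$, the specific entropy $s(\rho,\theta)$, the conductivity $\kappa(\rho,\theta)$, the heating rate $q(t,\rho,\theta)$, an outer pressure $p_e(t)$ and a law $b(t,\theta)$ for the heat flux at the surface. Put
$$
D_t=\partial_t+u\cdot\nabla,\qquad \bS(\nabla u)=\mu_1(\nabla u+\nabla u^T)+\mu_2(\dv u)I,\qquad
\Phi(x)=-\int_{\Omega_t}\frac{\rho(x')}{|x-x'|}dx'.
$$
We study the system
\begin{equation}\label{NSF}
\left\{\begin{array}{ll}
D_t\rho+\rho\dv u=0&\text{in }\Omega_t,\\
\e^2\big(\rho D_tu-\dv\bS(\nabla u)\big)+\nabla p+\rho\nabla\Phi=0&\text{in }\Omega_t,\\
\rho\theta D_ts-\dv(\kappa\nabla\theta)=\rho q+\e^2\,\bS(\nabla u):\nabla u&\text{in }\Omega_t,\\
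(p-p_e)n=\e^2\,\bS(\nabla u)n,\qquad -\kappa\nabla\theta\cdot n=b&\text{on }\partial\Omega_t,
\end{array}\right.
\end{equation}
where $\partial\Omega_t$ moves with the fluid and $n$ is its outer normal. The unit of time is the thermal (Kelvin--Helmholtz) time, $\e$ is the free-fall time in this unit, and the Prandtl number is fixed. For the Sun, $\e$ is about $10^{-12}$.

Set $\e=0$, assume spherical symmetry, and use the mass $m$ inside the radius $r$ as a coordinate. With $L$ denoting the luminosity, \eqref{NSF} becomes
\begin{equation}\label{SE}
\partial_mr=\frac1{4\pi r^2\rho},\quad \partial_mp=-\frac m{4\pi r^4},\quad
\partial_mL=q-\theta\partial_ts,\quad \partial_m\theta=-\frac{L}{16\pi^2r^4\rho\kappa},
\end{equation}
with $r=L=0$ at the centre and $p=p_e$, $L=4\pi r^2b$ at the surface. These are the equations of structure and evolution of a chemically homogeneous radiative star. The idea that a star evolves through hydrostatic states goes back to Helmholtz, Kelvin and Lane, and it underlies the computation of stellar models. It is usually justified by comparing time scales, see \cite{KWW}.

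The mathematical theory of gaseous stars has mainly dealt with well-posedness and with the stability of special solutions. Local solutions for viscous stars were constructed by Secchi \cite{Se}. Liu \cite{Liu} studied radiative equilibria and the local theory with heat conduction. For stability and instability of barotropic viscous equilibria we refer to \cite{JT,LXZ} and, for slowly rotating stars, to \cite{Rot}. The role of Schwarzschild's criterion for adiabatic perturbations was established by Lebovitz \cite{Le}; see also \cite{AP} and the recent work of Lin, Wang and Zhu \cite{LWZ}.

The limit $\e\to0$ is a joint low Mach and low Froude number limit. Large temperature variations were treated by Alazard \cite{Al} and, with no-slip walls, by Gu, Jiang, Ju and Ou \cite{GJJO}. There the limiting pressure is constant in space. Feireisl and Novotn\'y \cite[Chapter 6]{FN} treated a strongly stratified model of a radiative zone, in a fixed domain with prescribed gravity. There the leading order temperature is constant. None of these results covers a stratification which itself evolves by heat conduction. As far as we know, \eqref{SE} has not been derived from the equations of fluid motion.

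Our purpose is to give such a derivation. We work in three dimensions, with a free surface and with the centre included. We impose no symmetry on the solutions of \eqref{NSF}, and no smallness on the solution of \eqref{SE} or on the time interval.

The difficulty is that the star performs of the order of $1/\e$ oscillations in a unit of time, and two different energies are involved. One is dissipated by heat conduction. Its derivative contains a term of size $1/\e$ proportional to the temperature gradient, so it only gives the bound $e^{Ct/\e}$. The other is conserved by adiabatic oscillations, but heat conduction acts on it without a sign. The two differ by a weighted square of the entropy perturbation. We keep this square only at wavelengths larger than $\sqrt{\lambda\e}$, with $\lambda$ small and fixed. What is left of the singular term is then absorbed by the dissipation, and the indefinite part of the conduction term is removed by a small corrector.

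The other tools are classical: a truncated Hilbert expansion as in \cite{Ca}, Eulerian variations (the good unknowns of \cite{Ali}), a velocity cross term in the spirit of \cite{MN}, the effective viscous flux \cite{Ho}, and the Antonov--Lebovitz theorem, of which we prove the version we need.

Section 2 contains the assumptions and the theorem, and Section 3 the proof. In Section 4 we apply the theorem to a contracting star. Two routine lemmas are proved in the Appendix.

Constants $C$ may depend on the constitutive functions and on the given solution of \eqref{SE}, but never on $\e$.

\section{Main result}

We make the following assumption on the gas.

\medskip\noindent
\textbf{A1} (Constitutive laws). \emph{The functions $p,s,\kappa,q,p_e,b$ are smooth for $\rho,\theta>0$. Gibbs' relation $\theta\,ds=de+p\,d(1/\rho)$ holds for some $e(\rho,\theta)$, and
$$\partial_\rho p,\quad \partial_\theta p,\quad \partial_\theta s,\quad \kappa,\quad p_e,\quad \mu_1,\quad 2\mu_1+3\mu_2$$
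are positive.}

\medskip
Then $c^2=(\partial p/\partial\rho)_s$, $\theta_p=(\partial\theta/\partial p)_s$ and $\theta_s=(\partial\theta/\partial s)_p$ are positive, and Maxwell's relation gives
\begin{equation}\label{thermo}
d\rho=c^{-2}dp-\rho^2\theta_p\,ds,\qquad d\theta=\theta_p\,dp+\theta_s\,ds .
\end{equation}

We call a function \emph{radial} if it is invariant under rotations, and a vector field radial if it is equivariant. \emph{Smooth} means $C^\infty$ up to the boundary in Cartesian coordinates. If $f$ is smooth and radial, so is $r^{-1}\partial_rf$.

Fix a ball $B$ centred at $0$, with outer normal $n_0$, and a smooth radial function $\rho_0>0$ on $\overline B$. We describe the motion by the flow map $\eta(t):B\to\Omega_t$, and we write $\theta$ also for $\theta\circ\eta$. Put
\begin{gather*}
j=\det\nabla\eta,\qquad M=(\nabla\eta)^{-1},\qquad v=\partial_t\eta,\qquad \rho=\rho_0/j,\\
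\mathbb T=j\big[\bS(\nabla vM)-\e^{-2}(p-p_e)I\big]M^T,\qquad \mathbf Q=j\kappa MM^T\nabla\theta .
\end{gather*}
For $U=(\eta,\theta)$, system \eqref{NSF} reads $\cN_\e(U)=0$, where $\cN_\e(U)$ consists of the two pairs
\begin{equation}\label{Lag}
\begin{aligned}
&\Big(\rho_0\partial_tv-\dv\mathbb T+\e^{-2}\rho_0(\nabla\Phi)\circ\eta,\quad \mathbb Tn_0\Big),\\
&\Big(\rho_0\theta\partial_ts-\dv\mathbf Q-\rho_0q-\e^2j\,\bS(\nabla vM):(\nabla vM),\quad \mathbf Q\cdot n_0+j|M^Tn_0|\,b\Big).
\end{aligned}
\end{equation}
In each pair the first entry is a function on $B$ and the second a function on $\partial B$. After multiplying the first pair by $\e^2$, the operator takes the form $\cN^0+\e^2\cN^1$. For radial $U$, the equation $\cN^0(U)=0$ is \eqref{SE}.

Let $\tau,T>0$, and let $\bar U=(\bar\eta,\bar\theta)$ be a smooth radial solution of \eqref{SE} on $[-\tau,T]$. Thus $\bar\theta>0$ and $\bar\eta(t)$ is an orientation preserving diffeomorphism of $\overline B$ onto a closed ball. Write $g=\partial_r\Phi=m/r^2$. We assume that the Eulerian fields of $\bar U$ satisfy the following conditions for all $t\in[-\tau,T]$.

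\medskip\noindent
\textbf{B1} (Radiative stratification). \emph{For some $\delta_0>0$, $\ \partial_r\theta\le-\delta_0r$ and $\partial_rs\ge\delta_0r$.}

\medskip\noindent
\textbf{B2} (Radial stability). \emph{For every radial vector field $\xi\ne0$ of class $H^1$,
$$
Q_t(\xi):=\int\Big(\rho c^2(\dv\xi)^2-\frac{4\rho g}{r}|\xi|^2\Big)dx>0 .
$$}

\begin{remark}\label{R1}
Both conditions are classical.
\begin{itemize}
\item In the notation of \cite{KWW}, B1 is $0<\nabla<\nabla_{\rm ad}$. Heat flows outwards, and Schwarzschild's criterion for the absence of convection holds strictly.
\item B2 holds if the adiabatic exponent $\rho c^2/p$ is at least $4/3$. Indeed, let $\xi=\varphi(r)x$ and let $R$ be the radius of the star. Since $\rho g=-\partial_rp$, an integration by parts gives
$Q_t(\xi)\ge\frac43\int pr^2\varphi'^2dx+16\pi p_eR^3\varphi(R)^2$.
\end{itemize}
\end{remark}

We write $\|\cdot\|_k$ for the norm of $H^k=H^k(B)$, $\|\cdot\|=\|\cdot\|_0$, and $|\cdot|_\partial$ for the $L^2$ norm on the boundary. The space $H^{-1}$ is the dual of $H^1(B)$. Symbols such as $L^2H^k$, $H^1H^k$ and $CH^k$ refer to the time interval $[0,T]$. Set
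\begin{gather*}
\cV=\{f\in L^2H^3\cap CH^2:\ \partial_tf\in L^2H^1\cap CL^2,\ \partial_t^2f\in L^2H^{-1}\},\\
\cX=\{(\eta,\theta):\ \eta\in CH^3,\ \partial_t\eta\in\cV,\ \theta\in\cV\}.
\end{gather*}
The norm of each space is the sum of all the norms listed. The \emph{initial data} of $U\in\cX$ are $U[0]=(\eta,\partial_t\eta,\theta)|_{t=0}\in\mathcal D:=H^3\times H^2\times H^2$.

\begin{definition}
A strong solution of \eqref{NSF} is a pair $U\in\cX$ such that each $\eta(t)$ is an orientation preserving embedding of $\overline B$, $\theta>0$, and $\cN_\e(U)=0$. Data in $\mathcal D$ are called compatible if they make the two boundary entries of \eqref{Lag} vanish at $t=0$.
\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Assume A1, and let $\bar U$ satisfy B1 and B2. Then there are $\e_0,C>0$ and, for $0<\e\le\e_0$, smooth radial compatible data $I^\e$ with $\|I^\e-\bar U[0]\|_{\mathcal D}\le C\e^2$, such that for all compatible data $I$ with
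$$\|I-I^\e\|_{\mathcal D}\le\e^K,$$
system \eqref{NSF} has a unique strong solution $U=(\eta,\theta)$ on $[0,T]$ with $U[0]=I$, and
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\Big(\|\eta-\bar\eta\|_3+\|\partial_t\eta-\partial_t\bar\eta\|_2+\|\theta-\bar\theta\|_2\Big)\le C\e^2 .
\end{equation}
If $\bar U$ is independent of $t$ for $t\le0$, one may take $I^\e=\bar U[0]$.
\end{theorem}

\begin{remark}
By \eqref{rate}, the position, velocity, density and temperature of every fluid particle are within $C\e^2$ of the values given by \eqref{SE}. The last assertion covers a static star whose heating rate starts to change at time $0$; its data need no preparation. No thermal or pulsational stability is assumed.

The theorem does not cover ill prepared data, convection zones, composition gradients, a vacuum boundary ($p_e=0$), or a Prandtl number tending to zero.
\end{remark}

\section{Proof of the main result}

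In Subsection 3.1 we construct a radial approximate solution of arbitrary order, and in Subsection 3.2 we linearize around it. Subsections 3.3 and 3.4 contain the main step, an energy estimate whose growth rate does not depend on $\e$. In Subsection 3.5 we deduce an estimate in $\cX$ which loses only a power of $\e$. A fixed point argument then gives the theorem. Conditions A1, B1 and B2 are in force throughout.

Perturbations of $(\eta,\theta)$ are denoted by $V=(\zeta,\vartheta)$. For a field $f$, we write $\delta f$ for its first variation at a fixed particle. Thus $\delta\theta=\vartheta$ and $\delta\rho=-\rho\dv\zeta$, where the divergence is Eulerian.

\subsection{Construction of the approximate solution}

\begin{lemma}\label{L1}
Let $F$ be smooth and radial on $[-\tau,T]$, and let it vanish for $t\le t_0$, where $t_0>-\tau$. Then $D\cN^0(\bar U)V=F$ has a smooth radial solution which vanishes for $t\le t_0$.
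\end{lemma}

\begin{proof}
We use $d=\dv\zeta$ and $\delta s$ as unknowns. The radial field $\zeta$ is the gradient of the solution of the Dirichlet problem with right-hand side $d$, so $d\mapsto\zeta$ maps $H^k$ to $H^{k+1}$. Let $\mathcal Kd$ be the radial function which vanishes on the surface and satisfies $\nabla\mathcal Kd=-4\rho gr^{-1}\zeta$. Then $\mathcal K$ maps $H^k$ to $H^{k+2}$, and
$$\int d\,(\rho c^2-\mathcal K)d\,dx=Q_t(\zeta).$$
By B2 and the Fredholm alternative, $\rho c^2-\mathcal K$ is invertible on the radial functions in $H^k$ for each $k\ge0$. Pulled back to $B$, the inverse is smooth in $t$.

The linearization of the second equation in \eqref{SE} prescribes $\nabla\delta p-4\rho gr^{-1}\zeta$, and the boundary condition prescribes $\delta p$ on the surface. A radial field is a gradient, so these two equations say that $\delta p+\mathcal Kd$ is a known smooth function. By \eqref{thermo}, up to known smooth terms,
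$$
(\rho c^2-\mathcal K)d=\rho^2c^2\theta_p\,\delta s,\qquad \vartheta=\theta_s\,\delta s-\theta_p\mathcal Kd .
$$
These relations express $\zeta$ and $\vartheta$ in terms of $\delta s$. With $\mathbb B=j\kappa MM^T$, the remaining equations become, on $B$,
\begin{gather*}
\rho_0\theta\,\partial_t\delta s-\dv(\theta_s\mathbb B\nabla\delta s+A_1\delta s)+A_0\delta s=f,\\
(\theta_s\mathbb B\nabla\delta s+A_1\delta s)\cdot n_0+A_2\delta s=f^b .
\end{gather*}
The operators $A_i(t)$ are bounded on radial functions in every $H^k$, $k\ge0$, and are smooth in $t$. The data $f,f^b$ are smooth and vanish for $t\le t_0$. By the trace inequality
\begin{equation}\label{trace}
|\varphi|_\partial^2\le C\|\varphi\|\,\|\varphi\|_1,
\end{equation}
the associated bilinear form satisfies G\aa rding's inequality on $H^1$. Lions' theorem \cite[Chapter 3]{LM} gives a unique radial solution in $L^2H^1\cap H^1H^{-1}$ which vanishes for $t\le t_0$. Difference quotients in $t$ show that all its time derivatives lie in this space. Elliptic regularity for the Neumann problem, applied repeatedly, shows that it is smooth.
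\end{proof}

Fix $N\ge1$ and look for
$$U^\e=(\eta^\e,\theta^\e)=\bar U+\sum_{i=1}^N\e^{2i}U_i .$$
For radial maps, $(\nabla\Phi)\circ\eta=m\,\eta/|\eta|^3$ is smooth, because $m/|a|^3$ and $|\eta|/|a|$ are smooth positive functions of $a\in\overline B$. Expanding $(\cN^0+\e^2\cN^1)(U^\e)$ in powers of $\e^2$ gives equations $D\cN^0(\bar U)U_i=F_i$. Here $F_i$ is smooth and radial, and it is determined locally in time by $\bar U,U_1,\dots,U_{i-1}$. We multiply $F_i$ by a function of $t$ which vanishes near $-\tau$ and equals $1$ on $[0,T]$, and apply Lemma \ref{L1}. Then
\begin{equation}\label{res}
\cN_\e(U^\e)=O(\e^{2N})\quad\text{on }[0,T],\text{ together with all derivatives.}
\end{equation}
If $\bar U$ is constant for $t\le0$, then $F_1=-\cN^1(\bar U)$ vanishes for $t\le0$, and by induction so do all $U_i$.

From now on $\rho,u,\theta,p,s,\Phi,g$ denote the fields of $U^\e$ on the ball $B_t=\eta^\e(t,B)$, and $\e$ is small. Constants may depend on $N$. All derivatives of these fields are bounded, B1 holds with $\delta_0/2$, and
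\begin{equation}\label{hyd}
\nabla p+\rho\nabla\Phi=O(\e^2)\ \text{ in }B_t,\qquad p-p_e=O(\e^2)\ \text{ on }\partial B_t .
\end{equation}
We identify functions on $B$ and on $B_t$ by means of $\eta^\e$, so that $\partial_t$ on $B$ corresponds to $D_t$ on $B_t$. Sobolev norms are computed on $B$; those on $B_t$ are uniformly equivalent to them.

\subsection{The linearized system}

A pair $(f,f^b)$ acts on $H^1$ by $\varphi\mapsto\int_Bf\varphi+\int_{\partial B}f^b\varphi$. Let $\cY$ be the space of $F=(F_1,F_2)$, $F_i=(f_i,f_i^b)$, such that
$$
f_i\in L^2H^1\cap CL^2,\qquad f_i^b\in L^2H^{3/2}(\partial B)\cap CH^{1/2}(\partial B),\qquad F_i\in H^1H^{-1}.
$$
Put $L_\e=D\cN_\e(U^\e)$. Until the end of Subsection 3.5 we fix $V=(\zeta,\vartheta)\in\cX$, and set $F=L_\e V$ and $z=\partial_t\zeta$.

We denote by $\ell(\cdots)$ any linear combination of the listed quantities whose coefficients are smooth, with all derivatives bounded uniformly in $\e$. Tangential derivatives on the boundary are denoted by $\nabla_\tau$.

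On $B_t$ we introduce the scaled Eulerian variations
\begin{gather*}
\xi=\zeta/\e,\qquad \sigma=\delta s/\e,\qquad w=D_t\zeta-\zeta\cdot\nabla u,\qquad h=\xi\cdot n|_{\partial B_t},\\
(\varrho,\Theta,P,S)=\e^{-1}(\delta\rho,\delta\theta,\delta p,\delta s)-\xi\cdot\nabla(\rho,\theta,p,s),\qquad
H=D_tS+\e^{-1}w\cdot\nabla s .
\end{gather*}
By \eqref{thermo},
\begin{equation}\label{state}
\varrho=-\dv(\rho\xi)=c^{-2}P-\rho^2\theta_pS,\qquad \Theta=\theta_pP+\theta_sS,\qquad \sigma=S+\xi\cdot\nabla s .
\end{equation}
For a vector field $\varphi$ let $\fm_\varphi=-\dv(\rho\varphi1_{B_t})$, a measure on $\overline{B_t}$. In particular $\fm_\xi$ has density $\varrho$ in $B_t$ and surface density $\rho h$. Put
$$
\Psi(x)=-\int\frac{d\fm_\xi(x')}{|x-x'|},\qquad \cC(\fm,\fm')=\iint\frac{d\fm(x)\,d\fm'(x')}{|x-x'|}.
$$
Then $\e\Psi$ is the Eulerian variation of $\Phi$, and $\int\rho\varphi\cdot\nabla\Psi=-\cC(\fm_\xi,\fm_\varphi)$. The form $\cC$ is bounded and compact on densities in $L^2(B_t)\times L^2(\partial B_t)$, and $\|\nabla\Psi\|\le C(\|\varrho\|+|h|_\partial)$.

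\begin{lemma}\label{L2}
With the same expression $\ell_*=\ell(P,S)$ in the last two lines,
\begin{align}
\rho D_tw-\dv\bS(\nabla w)+\e^{-1}(\nabla P+\varrho\nabla\Phi+\rho\nabla\Psi)&=\ell(f_1,w,\zeta,\nabla\zeta),\label{m1}\\
\bS(\nabla w)n-\e^{-1}(P-\rho gh)n&=\ell(f_1^b,\zeta,\nabla_\tau\zeta),\label{m2}\\
\rho\theta H-\dv(\kappa\nabla\Theta+\ell_*)&=\ell(\e^{-1}f_2,P,S,\e\nabla w,\zeta,\nabla\zeta),\label{h1}\\
(\kappa\nabla\Theta+\ell_*)\cdot n&=\ell(\e^{-1}f^b_2,\Theta,h,\zeta,\nabla_\tau\zeta).\label{h2}
\end{align}
Moreover,
\begin{gather}
D_tP=-\e^{-1}(\rho c^2\dv w+w\cdot\nabla p)+\rho^2c^2\theta_pH+\ell(P,S),\label{Peq}\\
D_th=\e^{-1}w\cdot n+\ell(h),\qquad D_t\sigma=H+\ell(\sigma,S).\label{hs}
\end{gather}
\end{lemma}

\begin{proof}
The Eulerian variation $f'=\delta f-\zeta\cdot\nabla f$ commutes with the Eulerian derivatives $\partial_t$ and $\nabla$, and $u'=w$. Each interior entry of \eqref{Lag} has the form $j\,\mathcal R\circ\eta$, where $\mathcal R$ is the Eulerian residual. Its variation is $j(\mathcal R'+\zeta\cdot\nabla\mathcal R+\mathcal R\dv\zeta)$, and $\mathcal R=O(\e^2)$ by \eqref{res}. This gives \eqref{m1} and, after division by $\e$, \eqref{h1}.

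Each boundary entry is an Eulerian residual of size $O(\e^2)$ multiplied by the area factor $j|M^Tn_0|$. The variations of this factor and of $n$ are $\ell(\nabla_\tau\zeta)$, and $\delta n\perp n$. For $\Sigma=\bS(\nabla u)-\e^{-2}(p-p_e)I$ we have
$$\delta(\Sigma n)=\big(\bS(\nabla w)-\e^{-1}PI\big)n+(\zeta\cdot\nabla\Sigma)n+\Sigma\,\delta n .$$
By \eqref{hyd}, $\Sigma=O(1)$ on $\partial B_t$ and $(\zeta\cdot\nabla\Sigma)n=\e^{-1}\rho gh\,n+\ell(\zeta)$. This gives \eqref{m2}. Since $\kappa\nabla\theta$ is radial, $\nabla\theta\cdot\delta n=0$, while $n\cdot(\zeta\cdot\nabla)(\kappa\nabla\theta)$ and $\zeta\cdot\nabla\theta$ are $\e\,\ell(h)$. This gives \eqref{h2}.

The continuity equation holds for every $\eta$, so $D_t\varrho+\varrho\dv u+\e^{-1}\dv(\rho w)=0$. Together with \eqref{thermo} and \eqref{state}, this gives \eqref{Peq}. The equation for $h$ holds because $u$ is radial. Finally, $D_t\sigma=H+\xi\cdot\nabla D_ts$. By B1 the radial field $\nabla D_ts$ is a smooth multiple of $\nabla s$, and $\xi\cdot\nabla s=\sigma-S$.
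\end{proof}

We also need the form of the equations on $B$. By \eqref{Lag},
\begin{equation}\label{LL}
\begin{aligned}
&\rho_0\partial_tz-\dv\mathbb T'+\e^{-2}\Gamma\zeta=f_1,&&\mathbb T'n_0=f_1^b,\\
&\gamma\,\partial_t\vartheta-\dv\mathbf Q'+\ell(\nabla z,\nabla\zeta,\vartheta)=f_2,&&\mathbf Q'\cdot n_0+\ell(\nabla_\tau\zeta,\vartheta)=f_2^b,
\end{aligned}
\end{equation}
where $\gamma=\rho_0\theta\,\partial_\theta s>0$, $\Gamma\zeta=\rho_0(\e\nabla\Psi+\zeta\cdot\nabla\nabla\Phi)$ and
$$
\mathbb T'=\mathbb A\nabla z+\e^{-2}\ell(\nabla\zeta,\vartheta),\qquad \mathbf Q'=\mathbb B\nabla\vartheta+\ell(\nabla\zeta,\vartheta),\qquad
\mathbb A\nabla z=j\,\bS(\nabla zM)M^T .
$$
By Korn's inequality, $\mathbb A$ satisfies G\aa rding's inequality on $H^1$.

The pull-back of $\fm_\zeta$ to $\overline B$ is $-\dv(\rho_0M\zeta1_B)$, and $\partial_t(M\zeta)=Mw$. The kernel $|\eta^\e(a)-\eta^\e(a')|^{-1}$ and its time derivative are $O(|a-a'|^{-1})$. Hence
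\begin{gather}
\frac12\frac d{dt}\cC(\fm_\xi,\fm_\xi)=-\e^{-1}\int\rho w\cdot\nabla\Psi+O(\|\varrho\|^2+|h|_\partial^2),\label{grav}\\
\|\partial_t(\Gamma\zeta)\|_{-1}\le C(\|\zeta\|_1+\|z\|_1),\qquad \|\Gamma\zeta\|_1\le C\|\zeta\|_1.\label{Gam}
\end{gather}
For the last bound we used that the potentials of an $L^2$ volume density and of an $H^{1/2}$ surface density belong to $H^2(B_t)$.

\subsection{The energy and its coercivity}

By B1, the function $\beta=(-\rho\,\partial_r\theta/\partial_rs)^{1/2}$ is smooth and positive, also at the centre. It satisfies
\begin{equation}\label{beta}
-\rho\nabla\theta=\beta^2\nabla s .
\end{equation}
Let $\chi=\kappa\theta_s/(\rho\theta)$, and let $A=-\dv(\chi\nabla\,\cdot\,)$ on $B_t$ with the Neumann condition. For $\lambda\in(0,1)$, to be chosen later, put
$$
J=(1+\lambda\e A)^{-1},\qquad Z=\beta S,\qquad y=JZ,\qquad \phi=\frac{\kappa\beta\theta_p}{\rho\theta}\nabla y .
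$$
Note that $\phi\cdot n=0$ on $\partial B_t$. The spectral theorem gives
\begin{equation}\label{J}
\|y\|^2+\lambda\e\|\nabla y\|^2\le C\|Z\|^2,\qquad \|Jf\|_1\le C\|f\|_1,\qquad \|Jf\|_1\le\frac C{\lambda\e}\|f\|_{-1}.
\end{equation}
Our energy has three parts:
\begin{gather*}
E_0=\frac12\int_{B_t}\Big(\rho|w|^2+\frac{P^2}{\rho c^2}+\rho\theta_sS^2\Big)+\frac12\int_{\partial B_t}\rho gh^2-\frac12\cC(\fm_\xi,\fm_\xi),\\
E_1=\frac12\int_{B_t}Zy,\qquad E_2=-\e\int_{B_t}\rho w\cdot\phi .
\end{gather*}
We will use the formula
\begin{equation}\label{sup}
2E_1=\max_{\varphi\in H^1}\int_{B_t}\big(2Z\varphi-\varphi^2-\lambda\e\chi|\nabla\varphi|^2\big),
\end{equation}
where the maximum is attained at $y$. Let $Y=\int\rho\xi\,dx=\int x\,d\fm_\xi$. It measures the displacement of the centre of mass.

\begin{lemma}\label{coer}
For each $\lambda$ there are $\Lambda,c_1>0$ such that, for all small $\e$, all $t\in[0,T]$ and all $V$,
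$$
E_0+E_1+\Lambda(\|\sigma\|_{-1}^2+|Y|^2)\ge c_1\big(\|w\|^2+\|P\|^2+\|S\|^2+|h|_\partial^2\big).
$$
\end{lemma}

\begin{proof}
The kinetic term is separate from the others, so we omit it. In Steps 1 and 2 the coefficients are those of $\bar U$, so that $\partial_rp=-\rho g$. For square integrable $(P,S,h)$ let $\varrho=c^{-2}P-\rho^2\theta_pS$, let $\fm$ have densities $(\varrho,\rho h)$, and put
$$
W=\int\Big(\frac{P^2}{\rho c^2}+(\rho\theta_s+\beta^2)S^2\Big)+\int_{\partial}\rho gh^2-\cC(\fm,\fm).
$$
This form is invariant under rotations, so it splits over spherical harmonics. By \eqref{thermo},
\begin{equation}\label{id}
\rho\theta_s+\beta^2=\frac{\rho^2\theta_pg}{\partial_rs},\qquad -\partial_r\rho=\frac{\rho g}{c^2}+\rho^2\theta_p\partial_rs .
\end{equation}

\textbf{Step 1.} Suppose that $(P,S,h)$ has no radial part. We show that $W\ge0$, and that $W=0$ together with $\int x\,d\fm=0$ implies $(P,S,h)=0$. This is the Antonov--Lebovitz theorem, cf.\ \cite{Le,AP}.

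Let $\nu$ be the positive measure with volume density $-\partial_r\rho/g$ and surface density $\rho/g$, and write $\fm=f\nu$. The Cauchy--Schwarz inequality and \eqref{id} give
$$
\varrho^2\le\frac{-\partial_r\rho}{g}\Big(\frac{P^2}{\rho c^2}+(\rho\theta_s+\beta^2)S^2\Big),
\qquad\text{hence}\qquad W\ge\int f^2d\nu-\cC(f\nu,f\nu).
$$
On harmonics of degree $l$, the operator $f\mapsto|x|^{-1}*(f\nu)$ has the positive radial kernel
$$k_l(r,r')=\frac{4\pi}{2l+1}\frac{\min(r,r')^l}{\max(r,r')^{l+1}} .$$
With $\rho$ extended by zero, $-\partial_i\rho=(\partial_i\Phi)\nu$ as distributions. Differentiating $\Phi=-|x|^{-1}*\rho$ therefore shows that $g$ is an eigenfunction of $k_1$ with eigenvalue $1$. As $g>0$ for $r>0$, Schur's test gives $\cC(f\nu,f\nu)\le\int f^2d\nu$ for $l=1$, with equality only if $f=\mathbf e\cdot\nabla\Phi$ for some $\mathbf e\in\R^3$. In that case $\int x\,d\fm=\mathbf e\int\rho$. For $l\ge2$ we have $k_l\le\frac35k_1$.

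Thus $W\ge0$. If $W=0$ and $\int x\,d\fm=0$, then $\fm=0$, and the definition of $W$ gives $(P,S,h)=0$.

\textbf{Step 2.} Suppose that $\varrho=-\dv(\rho\xi)$, $h=\xi\cdot n$ and $S=-\xi\cdot\nabla s$ for a radial field $\xi=\xi_rx/r\in H^1$. Then $P=-\rho c^2\dv\xi+\rho g\xi_r$. By \eqref{id}, the first integrand in $W$ equals
$$\rho c^2(\dv\xi)^2-2\rho g\xi_r\dv\xi-g\,\partial_r\rho\,\xi_r^2 .$$
Since $\partial_r(r^2g)=4\pi r^2\rho$,
$$
-2\int\rho g\xi_r\dv\xi=-\int_\partial\rho gh^2+\int\Big(g\,\partial_r\rho+4\pi\rho^2-\frac{4\rho g}r\Big)\xi_r^2 .
$$
Moreover $\nabla\Psi=-4\pi\rho\xi$ inside the star and $\nabla\Psi=0$ outside, so $\cC(\fm,\fm)=4\pi\int\rho^2\xi_r^2$. Hence $W=Q_t(\xi)$, which is positive for $\xi\ne0$ by B2.

\textbf{Step 3.} If the lemma fails, there are $\e_k\to0$, $t_k\to t$ and perturbations such that
$$\|P_k\|^2+\|S_k\|^2+|h_k|_\partial^2=1,\qquad E_{0,k}+E_{1,k}+k(\|\sigma_k\|_{-1}^2+|Y_k|^2)\le1/k .$$
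The energies are bounded below, so $\sigma_k\to0$ in $H^{-1}$ and $Y_k\to0$. Along a subsequence $(P_k,S_k,h_k)\rightharpoonup(P,S,h)$. The terms with $\cC$ converge by compactness. Fixing $\varphi$ in \eqref{sup} and then optimizing gives $\liminf2E_{1,k}\ge\int\beta^2S^2$. Hence $W(P,S,h)\le0$, and $\int x\,d\fm=0$.

The rotational average of $\rho\xi_k$ is the radial field whose divergence is the radial part of $-\varrho_k$. It is therefore bounded in $H^1$. Passing to the limit in \eqref{state} and in $h_k=\xi_k\cdot n$, we see that the radial part of $(P,S,h)$ is as in Step 2. By Steps 1 and 2, $(P,S,h)=0$. Then the terms with $\cC$ tend to zero, and $\liminf E_{0,k}>0$. Since $E_{1,k}\ge0$, this is a contradiction.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{base}
For small $\e$,
$$
\|\zeta\|_{CH^1}+\|(z,\vartheta)\|_{L^2H^1}\le C\e^{-1}\big(\|\zeta(0)\|_1+\|z(0)\|+\|\vartheta(0)\|+\|F\|_{L^2H^{-1}}\big).
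$$
\end{proposition}

\begin{proof}
Put $\ff=\|F_1\|_{-1}+\e^{-1}\|F_2\|_{-1}$ and
\begin{align*}
\fn^2&=\|w\|^2+\|P\|^2+\|S\|^2+|h|_\partial^2+\|\sigma\|_{-1}^2+\|\zeta\|_1^2,\\
\fd^2&=\|\nabla w\|^2+\|\nabla\Theta\|^2+\|\nabla y\|^2+\lambda\e\|Ay\|^2 .
\end{align*}
We write $\mathrm{Err}$ for any quantity bounded in absolute value by
$$C_\lambda\big[(\fn+\ff)(\fn+\ff+\fd)+\fn^{1/2}\fd^{3/2}+\e^{1/2}\fd^2\big].$$
Until $\lambda$ is fixed, constants without the subscript $\lambda$ do not depend on it.

The norm of $\nabla_\tau\zeta$ in $H^{-1/2}(\partial B_t)$ is at most $C\|\zeta\|_1$. So \eqref{m1}--\eqref{h2} and \eqref{trace} give, for test functions $\varphi\in H^1$,
\begin{gather}
\begin{aligned}
&\int\rho D_tw\cdot\varphi+\int\bS(\nabla w):\nabla\varphi\\
&\qquad+\frac1\e\Big[\int\big((\varrho\nabla\Phi+\rho\nabla\Psi)\cdot\varphi-P\dv\varphi\big)+\int_{\partial B_t}\rho gh\,\varphi\cdot n\Big]=\langle r_1,\varphi\rangle,
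\end{aligned}\label{wm}\\
\int\rho\theta H\varphi=-\int\kappa\nabla\Theta\cdot\nabla\varphi+\langle r_2,\varphi\rangle,\label{wh}
\end{gather}
where
$$\|r_1\|_{-1}\le C(\fn+\ff),\qquad \|r_2\|_{-1}\le C(\fn+\ff+\fn^{1/2}\fd^{1/2}+\e\fd).$$
In particular,
\begin{equation}\label{H}
\|H\|_{-1}\le C(\fn+\ff+\fd).
\end{equation}

\textbf{Step 1.} We differentiate $E_0$, using \eqref{wm} with $\varphi=w$, \eqref{Peq}, \eqref{hs}, \eqref{grav} and the definition of $H$. The singular terms containing $\dv w$, $h$ and $\Psi$ cancel. The terms containing $H$ add up to $\int\rho(\theta_pP+\theta_sS)H=\int\rho\Theta H$. The remaining singular terms are
$$
-\frac1\e\int w\cdot\Big(\varrho\nabla\Phi+\frac{P\nabla p}{\rho c^2}+\rho\theta_sS\nabla s\Big)
=-\frac1\e\int\rho S\,w\cdot\nabla\theta+O(\e\fn^2),
$$
by \eqref{hyd}, \eqref{state} and \eqref{thermo}. Using \eqref{beta}, and \eqref{wh} with $\varphi=\Theta/\theta$, we get
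\begin{equation}\label{dE0}
\frac{dE_0}{dt}=-\int\bS(\nabla w):\nabla w-\int\frac\kappa\theta|\nabla\Theta|^2+\frac1\e\int Z\beta\,w\cdot\nabla s+\mathrm{Err}.
\end{equation}

\textbf{Step 2.} We pull \eqref{sup} back to $B$ and differentiate. The derivative of the maximizer does not contribute, and the derivatives of the coefficients contribute $O(\fn^2)$ by \eqref{J}. Since
\begin{equation}\label{Z}
D_tZ=-\e^{-1}\beta\,w\cdot\nabla s+\beta H+\ell(S),
\end{equation}
we obtain
$$\frac{dE_1}{dt}=-\frac1\e\int y\beta\,w\cdot\nabla s+\int\beta yH+O(\fn^2).$$
Take $\varphi=\beta y/(\rho\theta)$ in \eqref{wh}, and use $\nabla\Theta=\theta_p\nabla P+\beta^{-1}\theta_s\nabla Z+\ell(P,S)$. This gives
$$
\int\beta yH=-\int\frac{\kappa\beta}{\rho\theta}\nabla\Theta\cdot\nabla y+\mathrm{Err}
=-\int\chi\nabla Z\cdot\nabla y-\int\nabla P\cdot\phi+\mathrm{Err}.
$$
Since $Z=y+\lambda\e Ay$ and $\nabla y\cdot n=0$,
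\begin{equation}\label{dE1}
\frac{dE_1}{dt}=-\int\big(\chi|\nabla y|^2+\lambda\e|Ay|^2\big)-\frac1\e\int y\beta\,w\cdot\nabla s+\int P\dv\phi+\mathrm{Err}.
\end{equation}
The singular terms in \eqref{dE0} and \eqref{dE1} add up to
\begin{equation}\label{key}
\frac1\e\int(Z-y)\beta\,w\cdot\nabla s=\lambda\int\chi\nabla y\cdot\nabla(\beta\,w\cdot\nabla s)\le C\lambda\,\fd(\fd+\fn).
\end{equation}

\textbf{Step 3.} We remove the pressure term in \eqref{dE1}. By elliptic regularity,
$$\e\|\phi\|_1\le C\e(\|Ay\|+\|y\|)\le C_\lambda\e^{1/2}(\fd+\fn).$$
Take $\varphi=\e\phi$ in \eqref{wm}. The boundary integral vanishes, and $\|\phi\|\le C\fd$. Hence
$$
\int P\dv\phi=\e\int\rho D_tw\cdot\phi+\mathrm{Err}=-\frac{dE_2}{dt}-\e\int\rho w\cdot D_t\phi+\mathrm{Err}.
$$
Differentiate the identity $\int(y\varphi+\lambda\e\chi\nabla y\cdot\nabla\varphi)=\int Z\varphi$ for test functions with $D_t\varphi=0$. We find $D_ty=JD_tZ+y_1$, where
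$$\int(y_1\varphi+\lambda\e\chi\nabla y_1\cdot\nabla\varphi)=\int\big(\ell(Z,y)\varphi+\lambda\e\,\ell(\nabla y)\cdot\nabla\varphi\big).$$
Taking $\varphi=y_1$ gives $\lambda\e\|\nabla y_1\|^2\le C\fn^2$. We apply the second bound in \eqref{J} to the first term of \eqref{Z}, and the third bound to the other two. With \eqref{H}, this yields
$$\e\|D_t\phi\|\le C_\lambda\big(\|w\|_1+\|H\|_{-1}+\fn\big)\le C_\lambda(\fn+\ff+\fd).$$
Therefore
\begin{equation}\label{dE2}
\frac{dE_2}{dt}+\int P\dv\phi=\mathrm{Err}.
\end{equation}

\textbf{Step 4.} Let $\mathcal E=E_0+E_1+E_2+\Lambda\|\sigma\|_{-1}^2+\|\zeta\|_1^2$, with $\Lambda$ twice the constant of Lemma \ref{coer}. The derivatives of the last two terms are $\mathrm{Err}$, by \eqref{hs}, \eqref{H} and $\partial_t\zeta=w+\ell(\zeta)$. Combining \eqref{dE0}, \eqref{dE1}, \eqref{key}, \eqref{dE2} and Korn's inequality, we get
$$\frac{d\mathcal E}{dt}+c_0\fd^2\le C\lambda\fd^2+\mathrm{Err},$$
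with $c_0>0$ independent of $\lambda$ and $\e$. Fix $\lambda$ so that $C\lambda\le c_0/4$. For small $\e$, Young's inequality gives
$$\frac{d\mathcal E}{dt}+\frac{c_0}2\fd^2\le C(\fn^2+\ff^2).$$
By \eqref{J}, $|E_2|\le C\e^{1/2}\fn^2$. So Lemma \ref{coer} gives $C^{-1}\fn^2-C|Y|^2\le\mathcal E\le C\fn^2$. By Gronwall's inequality,
$$
\sup_t\fn^2+\int_0^T\fd^2dt\le C\Big(\fn(0)^2+\sup_t|Y|^2+\int_0^T\ff^2dt\Big).
$$
The total gravitational self-force vanishes for every $\eta$, so $\int_B\Gamma\zeta=0$. Integrating the first equation of \eqref{LL} gives $\e Y''=\int_Bf_1+\int_{\partial B}f_1^b$. Thus $\sup|Y|$, like $\fn(0)$ and $\|\ff\|_{L^2}$, is bounded by the right-hand side of the proposition. Since $z=w+\ell(\zeta)$ and $\vartheta=\e\Theta+\ell(\zeta)$, the result follows.
\end{proof}

\subsection{Estimates of higher order}

\begin{proposition}\label{high}
There is an absolute integer $k_0\ge1$, in particular independent of $N$, such that for small $\e$
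$$\|V\|_{\cX}\le C\e^{-k_0}\big(\|V[0]\|_{\mathcal D}+\|L_\e V\|_{\cY}\big),\qquad V\in\cX .$$
The same constant works on every interval $[0,T']$ with $T'\le T$.
\end{proposition}

\begin{proof}
We call a quantity \emph{controlled} if it obeys a bound of this form with some absolute exponent. No constant in this proof or in the previous one deteriorates on shorter intervals. By Proposition \ref{base}, $z$ and $\vartheta$ are controlled in $L^2H^1$, and $\zeta$ in $CH^1$.

\textbf{Step 1.} We start with time derivatives. By \eqref{LL}, $\partial_t\vartheta$ is controlled in $L^2H^{-1}$, and $\partial_tz(0)$, $\partial_t\vartheta(0)$ are controlled in $L^2$. We differentiate the weak form of \eqref{LL} in $t$ and test with $(\partial_tz,\partial_t\vartheta)$. Using \eqref{trace} and \eqref{Gam}, we get
\begin{multline*}
\frac d{dt}\int_B\big(\rho_0|\partial_tz|^2+\gamma|\partial_t\vartheta|^2\big)+C^{-1}\|(\partial_tz,\partial_t\vartheta)\|_1^2\\
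\le C\|\partial_tz\|^2+C\e^{-4}\big(\|\partial_t\vartheta\|^2+\|(\zeta,z,\vartheta)\|_1^2\big)+C\|\partial_tF\|_{-1}^2 .
\end{multline*}
Now $\|\partial_t\vartheta\|^2\le\|\partial_t\vartheta\|_1\|\partial_t\vartheta\|_{-1}$. So the term $\e^{-4}\|\partial_t\vartheta\|^2$ can be absorbed, at the cost of $C\e^{-8}\|\partial_t\vartheta\|_{-1}^2$. By Gronwall's inequality, $\partial_tz$ and $\partial_t\vartheta$ are controlled in $CL^2\cap L^2H^1$. The differentiated equations then control $\partial_t^2z$ and $\partial^2_t\vartheta$ in $L^2H^{-1}$.

\textbf{Step 2.} Next we treat the boundary values. Since $U^\e$ is radial, $L_\e$ commutes with the action of $SO(3)$. Let $O$ be a product of at most two generators of this action. The generators are tangent to $\partial B$ and skew-adjoint, so
$$\|OF_i\|_{-1}\le C\big(\|f_i\|_1+\|f_i^b\|_{H^{3/2}(\partial B)}\big).$$
We apply Proposition \ref{base} to $OV$, after a mollification over $SO(3)$ which is then removed. Thus $Oz$, $O\vartheta$ and $O\zeta$ are controlled in $L^2H^1$. The generators span the tangent spaces of $\partial B$. Hence the traces of $z,\vartheta,\zeta$ and $w$ are controlled in $L^2H^{5/2}(\partial B)$.

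\textbf{Step 3.} Let $k\in\{1,2\}$, and suppose that $z,\vartheta,\zeta$ are controlled in $L^2H^k$. We prove the same for $k+1$. On $B_t$ put
$$d=\dv\zeta,\qquad \Pi=-\e^{-2}\rho\,(\partial_\rho p)\,d,\qquad \mu_*=2\mu_1+\mu_2>0 .$$
Then $\e^{-1}P=\Pi+\e^{-2}\ell(\vartheta,\zeta)$. By \eqref{m1}, \eqref{m2}, \eqref{Gam} and Steps 1 and 2,
$$
-\dv\bS(\nabla w)+\nabla\Pi=\tilde f\ \text{ in }B_t,\qquad n\cdot\bS(\nabla w)n-\Pi=\tilde f^b\ \text{ on }\partial B_t,
$$
with $\tilde f$ controlled in $L^2H^{k-1}$ and $\tilde f^b$ in $L^2H^{3/2}$. The effective viscous flux $\Xi=\mu_*\dv w-\Pi$ satisfies
$$
\Delta\Xi=-\dv\tilde f\ \text{ in }B_t,\qquad \Xi=\tilde f^b+2\mu_1\big(\dv w-n\cdot(\nabla w)n\big)\ \text{ on }\partial B_t .
$$
The last bracket contains only tangential derivatives of $w$. So $\Xi$ is controlled in $L^2H^k$.

The identity $D_td=\dv w+\zeta\cdot\nabla\dv u$ gives
$$\mu_*D_td+\e^{-2}\rho\,(\partial_\rho p)\,d=\Xi+\ell(\zeta).$$
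On $B$ this is an ordinary differential equation with a positive damping coefficient. Its propagator is at most $1$, and the first two space derivatives of the propagator are $O(\e^{-4})$. So $d$, $\Pi$ and $\dv w$ are controlled in $L^2H^k$.

Then $-\mu_1\Delta w=\tilde f-\nabla\Pi+(\mu_1+\mu_2)\nabla\dv w$ is controlled in $L^2H^{k-1}$. By Step 2 and regularity for the Dirichlet problem, $w$ is controlled in $L^2H^{k+1}$. Since $\partial_t\zeta=w+\ell(\zeta)$, we control $\zeta$ in $CH^{k+1}$ and $z$ in $L^2H^{k+1}$. Now \eqref{LL} controls $\dv(\mathbb B\nabla\vartheta)$ in $L^2H^{k-1}$. By Step 2 again, $\vartheta$ is controlled in $L^2H^{k+1}$.

It remains to bound $z$ and $\vartheta$ in $CH^2$. This follows from the inequality
$\|f\|_{CH^2}^2\le C(\|f(0)\|_2^2+\|f\|_{L^2H^3}\|\partial_tf\|_{L^2H^1})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $N=k_0+2$ and $K=2N$. By \eqref{res}, the data $U^\e[0]$ violate the boundary conditions by $O(\e^K)$. We add to the velocity and to the temperature multiples of smooth radial fields which vanish on $\partial B$ and have nonzero normal derivative there. Since $\mu_*,\kappa>0$, multiples of size $O(\e^K)$ make the data compatible. This defines $I^\e$. If $\bar U$ is constant for $t\le0$, then $U^\e[0]=\bar U[0]$ is already compatible.

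Let $I$ be as in the theorem, and put
$$\mathcal B=\{V\in\cX:\ V[0]=I-U^\e[0],\ \|V\|_\cX\le\e^{k_0+3}\}.$$
This set is closed, and it is not empty by Lemma \ref{A2}(i). Write
$$\cN_\e(U^\e+V)=\cN_\e(U^\e)+L_\e V+R(V).$$
By Lemma \ref{A1},
$$\|R(V)-R(V')\|_\cY\le C\e^{-2}(\|V\|_\cX+\|V'\|_\cX)\|V-V'\|_\cX .$$
For $V\in\mathcal B$, let $\mathcal TV$ solve
$$L_\e\mathcal TV=-\cN_\e(U^\e)-R(V),\qquad \mathcal TV[0]=V[0].$$
Equivalently, $L_\e(\mathcal TV-V)=-\cN_\e(U^\e+V)$ with zero initial data. The boundary entries on the right vanish at $t=0$, because $I$ is compatible. So $\mathcal TV$ exists by Lemma \ref{A2}(ii). Proposition \ref{high} gives
$$
\|\mathcal TV\|_\cX\le C\e^{-k_0}\big(\e^K+\e^{2k_0+4}\big)\le C\e^{k_0+4},\qquad
\|\mathcal TV-\mathcal TV'\|_\cX\le C\e\|V-V'\|_\cX .
$$
For small $\e$ there is thus a fixed point $V\in\mathcal B$. The map $\eta^\e+\zeta$ is an embedding, being $C^1$ close to $\bar\eta$. So $U=U^\e+V$ is a strong solution, and \eqref{rate} follows from $U^\e-\bar U=O(\e^2)$.

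Let $U^\e+V'$ be another strong solution with the same data. Let $t_*$ be the last time up to which $V'=V$, and suppose $t_*<T$. The equations show that $\partial_t^2\zeta$ and $\partial_t\vartheta$ also agree at $t_*$. Hence the norm of $V'-V$ on $[0,T']$ tends to $0$ as $T'\downarrow t_*$. For $T'$ close to $t_*$, both $V$ and $V'$ have norm at most $\e^{k_0+3}$ on $[0,T']$. The contraction estimate on this interval gives $V'=V$ there, which contradicts the choice of $t_*$. \hfill$\Box$

\section{Application to a contracting star}

We show that the hypotheses allow arbitrarily large changes of the star. Consider the monatomic ideal gas
$$p=\rho\theta,\qquad s=\log(\theta^{3/2}/\rho).$$
Let $\omega$ be the radial solution of the Lane--Emden equation $-3\Delta\omega=4\pi\omega^2$ with $\omega(0)=1$. Let $B$ be a ball whose radius is smaller than the first zero of $\omega$, and let $\rho_0=\omega^2$. The smooth positive radial function
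$$
\kappa_0(r)=\frac3{4\pi}\,\frac{\int_0^r\omega^3r'^2dr'}{\int_0^r\omega^2r'^2dr'}
$$
satisfies $\dv(\kappa_0\nabla\omega)=-\omega^3$. Since $r^{-1}\partial_r\omega<0$ on $\overline B$, we can write $\kappa_0=\hat\kappa(\omega)$ with $\hat\kappa$ smooth and positive on $(0,\infty)$. We take
$$\kappa=\hat\kappa(\theta^3/\rho),\qquad b=b_0\theta^2,\qquad b_0=-\kappa_0\,\omega^{-2}\partial_r\omega|_{\partial B}>0 .$$
For any smooth function $\alpha(t)>0$, substitution shows that
$$\bar\eta=\alpha(t)a,\qquad \bar\theta=\alpha(t)^{-1}\omega(a)$$
solves \eqref{SE} with
$$p_e=\alpha^{-4}\omega^3|_{\partial B},\qquad q=\Big(\alpha+\frac{3\alpha'}{2\alpha}\Big)\theta .$$
Here $s=\frac32\log\alpha-\frac12\log\omega$, so B1 holds on every compact time interval. Condition B2 holds by Remark \ref{R1}, because $\rho c^2/p=5/3$.

For $\alpha=(1+2t/3)^{-1}$ we have $q=0$. This is a homologous Kelvin--Helmholtz contraction, under an outer pressure which scales with the star. Theorem \ref{main} applies for every $T$. For small $\e$ it gives solutions of \eqref{NSF} which radiate heat through their surface, while their radius shrinks and their temperature rises by the factor $1+2T/3+O(\e^2)$. Data without any symmetry are obtained by adding to $I^\e$ small perturbations with compact support in $B$.

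\section{Appendix}

\begin{lemma}\label{A1}
On a ball around $0$ in $\cX$ whose radius does not depend on $\e$, the map $V\mapsto\cN_\e(U^\e+V)\in\cY$ is smooth, and its second derivative is bounded by $C\e^{-2}$. This holds uniformly on the intervals $[0,T']$, $T'\le T$.
\end{lemma}

\begin{proof}
Put
$$\mathcal M=CH^2\cap H^1H^1,\quad \mathcal W=L^2H^2\cap CH^1\cap H^1L^2,\quad \mathcal Z=L^2H^1\cap CL^2\cap H^1H^{-1}.$$
In three dimensions, $H^2$ functions are multipliers on $H^k$ for $-1\le k\le2$. Also $H^1\cdot H^1\subset L^2$ and $H^1\cdot L^2\subset H^{-1}$. By Leibniz' rule, $\mathcal M$ is an algebra on which smooth functions act smoothly, and
$$\mathcal M\subset\mathcal W\subset\mathcal Z,\qquad\mathcal M\cdot\mathcal W\subset\mathcal W,\qquad \mathcal M\cdot\mathcal Z\subset\mathcal Z,\qquad \mathcal W\cdot\mathcal W\subset\mathcal Z .$$
The constants do not depend on $T'$, since the norms contain the suprema in time.

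For $U\in\cX$ we have $\nabla\eta,\theta\in\mathcal M$, $\ \nabla v,\nabla\theta\in\mathcal W$ and $\partial_tv,\partial_t\theta\in\mathcal Z$. Hence $\mathbb T,\mathbf Q\in\mathcal W$. The following pairs have the regularity required in $\cY$:
$$(-\dv G,\,G\cdot n_0)\ \text{ for }G\in\mathcal W,\qquad (f,0)\ \text{ for }f\in\mathcal Z,\qquad (0,f|_{\partial B})\ \text{ for }f\in\mathcal M .$$
This covers every term of \eqref{Lag} except gravity.

For that term, extend $\eta^\e(t)$ to a smooth family of radial diffeomorphisms of $\R^3$ equal to the identity outside a fixed ball. Extend $\zeta$ by a bounded linear operator, with support in a fixed ball. Then $\varphi=\Phi\circ\eta$ solves
$$\dv(jMM^T\nabla\varphi)=4\pi\rho_01_B\quad\text{in }\R^3 .$$
For $\zeta=0$, the operator on the left is an isomorphism from $\dot H^1\cap\dot H^2$ onto $\dot H^{-1}\cap L^2$, uniformly in $t$ and $\e$. It depends smoothly on $t$ and on small $\zeta\in H^3$. So $(\nabla\Phi)\circ\eta=M^T\nabla\varphi\in H^1$ is a smooth function of $(t,\zeta)$ with bounded derivatives. It therefore defines a smooth map from a ball of $CH^3\cap H^1H^3$ to $CH^1\cap H^1H^1\subset\mathcal Z$.
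\end{proof}

\begin{lemma}\label{A2}
\emph{(i)} Every $I\in\mathcal D$ equals $V[0]$ for some $V\in\cX$ with $\|V\|_\cX\le C\|I\|_{\mathcal D}$.

\emph{(ii)} Fix a small $\e$. If $F\in\cY$ and $f_1^b(0)=f_2^b(0)=0$, then $L_\e V=F$ has a solution $V\in\cX$ with $V[0]=0$.
\end{lemma}

\begin{proof}
Consider first the model problem
$$\rho_0\partial_tz-\dv(\mathbb A\nabla z)=f,\qquad (\mathbb A\nabla z)n_0=f^b,\qquad z(0)=z_0\in H^2,$$
where $(f,f^b)$ is as in $\cY$ and the boundary condition holds at $t=0$. We differentiate the weak form in time and write $z=z_0+\int_0^t\partial_tz$. Galerkin's method solves the resulting equation for $\partial_tz$, with initial value $\rho_0^{-1}(f(0)+\dv(\mathbb A\nabla z_0))\in L^2$, and gives $\partial_tz\in L^2H^1\cap CL^2\cap H^1H^{-1}$. The undifferentiated weak form holds at $t=0$, hence for all $t$. By elliptic regularity $z\in\cV$, with a bound which is uniform on short intervals. The same argument applies to $\gamma\partial_t-\dv(\mathbb B\nabla\,\cdot\,)$ and to the heat equation.

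(i) Given $f_0\in H^2$, solve the heat equation with initial value $f_0$ and Neumann data $e^{t\Delta_{\partial B}}(\nabla f_0\cdot n_0)$. These data lie in $L^2H^{3/2}\cap CH^{1/2}\cap H^1H^{-1/2}$, so the solution is in $\cV$. We do this for the velocity and the temperature, and integrate the velocity in time.

(ii) System \eqref{LL} consists of the two model problems and further terms. If $V[0]=0$, the $\cY$ norm of the further terms on $[0,t_1]$ is at most $C\e^{-2}t_1^{1/4}\|V\|_\cX$. To see this, note that
$$\|\zeta\|_{CH^3},\qquad \|(z,\vartheta)\|_{L^2H^2\cap CH^1},\qquad \|(\partial_tz,\partial_t\vartheta)\|_{L^2L^2}$$
are at most $Ct_1^{1/2}\|V\|_\cX$. By \eqref{trace}, the traces of $\partial_tz$ and $\partial_t\vartheta$ are at most $Ct_1^{1/4}\|V\|_\cX$ in $L^2L^2(\partial B)$. It remains to use \eqref{Gam} and $\|\nabla\partial_tz\|_{-1}\le C(\|\partial_tz\|+|\partial_tz|_\partial)$.

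So the contraction principle solves \eqref{LL} for any initial data in $\mathcal D$ which satisfy its boundary conditions, on an interval whose length depends on $\e$ but not on the data. Finitely many such intervals cover $[0,T]$.
\end{proof}

\end{document}
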